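# The longitudinal leading-twist distribution amplitude of the $J/\psi$ meson at next-to-leading order with exact charm-mass dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete $O(\alpha_s)$ spectral density, exact in the quark mass, of the QCD sum rules for the $J/\psi$ longitudinal leading-twist distribution amplitude $\phi^\|_{2;J/\psi}$. Earlier sum rules omitted this term or took it from massless quarks. Our result holds for every moment, and it reproduces the Källén–Sabry function, the massless coefficients and the one-loop NRQCD distribution in the respective limits. Its structure leads to a sum rule from which the Coulomb singularity cancels. At $\mu=\bar m_c(\bar m_c)$ we obtain $\langle\xi^2\rangle=0.105(10)$, $\langle\xi^4\rangle=0.032(8)$ and $\langle\xi^6\rangle=0.012(5)$. The last two are well above previous sum-rule values, because of a perturbative tail that the massless approximation misses.

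## I. Introduction

Exclusive $J/\psi$ production, as in $B_c^+\to J/\psi\,\ell^+\nu_\ell$ and $e^+e^-\to J/\psi+\eta_c$, is described in light-cone approaches by the meson's light-cone distribution amplitudes (LCDAs). For longitudinal polarization the leading one is

$$\phi^\|_{2;J/\psi}(x,\mu)=6x\bar x\Big[1+\sum_{n=2,4,\dots}a_n^\|(\mu)\,C_n^{3/2}(\xi)\Big],\qquad \bar x=1-x,\quad \xi=2x-1 .$$

Its moments $\langle\xi^n\rangle=\int_0^1dx\,\xi^n\phi^\|_{2;J/\psi}$ can be obtained from Shifman–Vainshtein–Zakharov (SVZ) sum rules [1].

Braguta [2] did this at leading order (LO) and pointed out that the radiative corrections were unknown. Fu *et al.* [3] added the dimension-six condensate and found $\langle\xi^{2,4,6}\rangle=0.083(12),\ 0.015(5),\ 0.003(2)$. They estimated the next-to-leading order (NLO) term by multiplying the LO density by the massless factor $1+A'_n\alpha_s/\pi$ of Ref. [4].

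The massless correlator has since been extended to higher orders [5]. With massive quarks, the vector-current density ($n=0$) is classical [6], and the one-loop light-front wave function of a longitudinal photon is known [7]. In nonrelativistic QCD (NRQCD), the $O(\alpha_s)$ LCDA is known at leading order in the velocity [8,9], and relativistic corrections have been studied [10]. There are also Dyson–Schwinger and quark-model calculations [11], and a lattice calculation for the $\eta_c$ [12]. To our knowledge, the massive NLO density for $n>0$ has not been calculated.

In this paper we calculate it and use it to determine the moments. Section II gives the result, its derivation and checks, and the sum rule. Section III contains the numerical results, and Sec. IV is a summary.

## II. Calculation technology

### A. The correlator and its spectral density

Let $J_n=\bar c\,\slashed z\,(iz\cdot\overleftrightarrow D)^nc$, with $n$ even, $z^2=0$ and $z\cdot q=1$. Define

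$$\Pi_n(q^2)=i\int d^4y\,e^{iq\cdot y}\langle0|T\{J_n(y)J_0^\dagger(0)\}|0\rangle,\qquad R_n(s)=4\pi\,{\rm Im}\,\Pi_n(s).$$

The $J/\psi$ contributes $4\pi^2f_{J/\psi}^2\langle\xi^n\rangle\,\delta(s-m_{J/\psi}^2)$ to $R_n$.

We may replace $\xi^n$ by any polynomial $f(x)=f(\bar x)$, and we write $\Pi[f]=\frac{3}{2\pi^2}\int_0^1dx\,f\,\Psi(x)$. We expand $R=R^{(0)}+a_sR^{(1)}$ in $a_s=\alpha_sC_F/4\pi$. Here $m$ is the pole mass, and the operator is renormalized in the $\overline{\rm MS}$ scheme. Our notation is

$$e=\frac{m^2}{s},\quad r=4e,\quad v=\sqrt{1-r},\quad x_\pm=\frac{1\pm v}2,\quad p=\frac{x_-}{x_+},\quad\lambda=-\ln p,\quad \ell=\ln\frac{\mu^2}{m^2}.$$

At LO,

$$R^{(0)}[f]=6\int_{x_-}^{x_+}dx\,x\bar x f,\qquad R_n^{(0)}=v\rho_n,\qquad \rho_n=\frac32\Big(\frac{v^n}{n+1}-\frac{v^{n+2}}{n+3}\Big).$$

Our main result is

$$\boxed{R_n^{(1)}=4\rho_nA(v)+\ell\,R^{(0)}[V\xi^n]+P_n(r)\,\lambda+v\,Q_n(r)}\tag{1}$$

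where

$$A=(1+v^2)\Phi+v(3\ln e-4\ln v),\qquad \Phi=2{\rm Li}_2(p)+{\rm Li}_2(p^2)-\lambda\ln[(1-p)(1-p^2)].$$

The operator $V$ is the one-loop evolution kernel,

$$Vf(y)=2\int_0^1dt\,t\Big(y+\frac1{\bar t}\Big)[f(ty)-f(y)]+(y\to\bar y).$$

The functions $P_n$ and $Q_n$ are polynomials. Their coefficients, in increasing powers of $r$, are

$$\begin{aligned}
P_0&:\ 12,\ -2,\ -\tfrac74\\
Q_0&:\ 3,\ \tfrac92\\
P_2&:\ \tfrac{12}5,\ -\tfrac25,\ -\tfrac{57}{20},\ \tfrac74,\ -\tfrac{29}{160}\\
Q_2&:\ 1,\ \tfrac{22}{15},\ \tfrac23,\ -\tfrac{29}{80}\\
P_4&:\ \tfrac{36}{35},\ -\tfrac6{35},\ -\tfrac{71}{20},\ \tfrac{291}{70},\ -\tfrac{1081}{560},\ \tfrac{181}{560},\ -\tfrac{37}{2240}\\
Q_4&:\ \tfrac{59}{105},\ \tfrac{39}{50},\ \tfrac{1921}{1050},\ -\tfrac{4061}{1400},\ \tfrac{1049}{1680},\ -\tfrac{37}{1120}\\
P_6&:\ \tfrac47,\ -\tfrac2{21},\ -\tfrac{1697}{420},\ \tfrac{1783}{252},\ -\tfrac{541}{96},\ \tfrac{2393}{1008},\ -\tfrac{1955}{4032},\ \tfrac{311}{6720},\ -\tfrac{139}{64512}\\
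Q_6&:\ \tfrac{353}{945},\ \tfrac{3193}{6615},\ \tfrac{32306}{11025},\ -\tfrac{3696641}{529200},\ \tfrac{1207189}{264600},\ -\tfrac{55057}{60480},\ \tfrac{21697}{241920},\ -\tfrac{139}{32256}.
\end{aligned}\tag{2}$$

Equation (11) below gives the density for arbitrary $f$.

### B. Derivation

We use Feynman gauge, $d=4-2\epsilon$ and units $m=1$, and we drop terms independent of $q^2$. There are three types of diagram: gluon exchange, quark self-energy, and gluon emission from the operator.

**Light-cone integration.** Write the quark momentum at the operator as $k=xq+k_zz+k_\perp$, and define

$$m_x^2=1-x\bar xq^2,\qquad T=\mathbf k^2+m_x^2,\qquad w=\max\Big(\frac ux,\frac{\bar u}{\bar x}\Big).$$

The denominators $D_1=1-k^2$, $D_2=1-(k-q)^2$ and $D_u=\bar uD_1+uD_2$ are linear in $k_z$, with slopes $-2x$, $2\bar x$ and $2(u-x)$. Let $H$ be a function whose only singularities lie on the negative real axis. Closing the $k_z$ contour on the side free of these singularities gives

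$$\int\frac{d^dk}{i\pi^{d/2}}\,\delta(x-z\cdot k)\frac{H(D_u)}{D_1D_2}=\int_{\mathbf k}\frac{H(wT)}{T},\qquad\int_{\mathbf k}=\int\frac{d^{2-2\epsilon}\mathbf k}{\pi^{1-\epsilon}}.\tag{3}$$

In particular, $\Psi^{(0)}=x\bar x\,\Gamma(\epsilon)m_x^{-2\epsilon}$.

**The diagrams.** In the exchange diagram, let $l$ be the quark momentum at $J_0$, with $y=z\cdot l$ and $\xi_y=2y-1$. The Dirac trace is $4N$, with

$$N=d\,\xi\xi_y-(d-4)+[(d-2)\xi\xi_y-(d-6)]\,\mathbf k\cdot\mathbf l+2(d-2)[x\bar x(1+\mathbf l^2)+y\bar y(1+\mathbf k^2)].$$

It does not depend on $k_z$ or $l_z$. Assign Feynman parameters $\bar t\bar u$, $\bar tu$ and $t$ to the lines $l$, $l-q$ and the gluon. Then $y=tx+\bar tu$ and $\mathbf l\to\mathbf l+t\mathbf k$. With $\Delta=\bar t(\bar tm_u^2+twT)$, Eq. (3) gives the coefficient of $a_s$:

$$\Psi_{\rm ex}=\frac12\int_0^1du\,dt\,\bar t\int_{\mathbf k}\frac1T\Big[\Gamma(1+\epsilon)\frac{N_0+N_1T}{\Delta^{1+\epsilon}}+(d-2)^2x\bar x\frac{\Gamma(\epsilon)}{\Delta^\epsilon}\Big].$$

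At $d=4$,

$$N_0=4x\bar x(q^2-2)+4\bar t\,[\xi(u-x)+m_x^2]+4\bar t^{\,2}[\xi(u-x)-x\bar xm_u^2],\qquad N_1=4(t+\bar t^{\,2}u\bar u).$$

Their $O(\epsilon)$ parts matter only at $t=0$, where $N_1=4(1-\epsilon)u\bar u$.

The other two diagrams contain the same $\Delta$ at $u=1$. With on-shell mass subtraction,

$$\Psi_{\rm se}=-x\bar x\,\Gamma(\epsilon)\int_0^1dt\int_{\mathbf k}\frac1T\Big[(d-2)t\,\Delta^{-\epsilon}+\frac{2x}T\big(d-(d-2)t\big)\big(\Delta^{-\epsilon}-\bar t^{-2\epsilon}\big)\Big],$$

$$\int dx\,f\,\Psi_{\rm op}=2\Gamma(\epsilon)\int dx\,x\bar x\int_0^1dt\,\frac t{\bar t}\,[f(t\bar x)-f(\bar x)]\int_{\mathbf k}\frac{\Delta^{-\epsilon}}T .$$

Each of these two has a mirror diagram. Likewise, the region $u<x$ of $\Psi_{\rm ex}$ mirrors $u>x$. We keep one half of each pair and double it at the end.

**Renormalization.** Put $F=\bar tm_u^2+twm_x^2$ and $L_x=\ln(m_x^2/\mu^2)$. The transverse integrals are

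$$\bar t\int_{\mathbf k}\frac1{T\Delta}=\frac1{\bar tm_u^2}\ln\frac F{twm_x^2},\qquad \Gamma(1+\epsilon)\int_{\mathbf k}\Delta^{-1-\epsilon}=\frac{\Gamma(2\epsilon)F^{-2\epsilon}}{\bar t^{\,1+\epsilon}(tw)^{1-\epsilon}},$$

$$\Gamma(\epsilon)\int_{\mathbf k}\frac{\Delta^{-\epsilon}}T-\frac{\Gamma(\epsilon)m_x^{-2\epsilon}}\epsilon=\frac{L_x^2}2+L_x\ln(t\bar tw)+{\rm Li}_2\Big(-\frac{\bar tm_u^2}{twm_x^2}\Big).\tag{4}$$

A factor $(1-\epsilon)^j$ on the bare integral in Eq. (4) adds $jL_x$. The $N_1$ term has a further pole from $t\to0$, with residue $2(u\bar u/w)\Gamma(\epsilon)m_u^{-2\epsilon}$.

These subdivergences sum to $\Pi^{(0)}[Vf]/\epsilon$, which the operator counterterm removes. Integrating the dilogarithm by parts in $t$, we obtain

$$\begin{aligned}\Psi_{\rm ex}=\int_0^1du\Big\{&\int_0^1dt\,K\ln\frac F{twm_x^2}+\frac{2u\bar u}w\Big[\frac{L_u^2}2+(1-\ln w)L_u-\int_0^1\frac{dt}t\ln\frac F{m_u^2}\Big]\\&-\frac{2-3u\bar u}wL_x+x\bar x\Big(\frac{L_x^2}2+L_x\ln w\Big)\Big\},\end{aligned}\tag{5}$$

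$$K=\frac{N_0}{2\bar tm_u^2}-x\bar x\,\frac{1+\bar t}{\bar t}-\frac2w\,[1-(1+\bar t)u\bar u].$$

**Imaginary parts.** At $q^2=s+i0$, let $\sigma_x=-m_x^2$, which is positive for $x_-<x<x_+$. The function $F$ is linear in $t$ and vanishes at $t_0=\sigma_u/(\sigma_u-w\sigma_x)$. With $\Theta={\rm sgn}(\sigma_x)\,\theta(-\sigma_x\sigma_u)$,

$$\frac1\pi{\rm Im}\ln\frac F{twm_x^2}=\Theta\,\theta(t_0-t),\qquad\frac1\pi{\rm Im}\int_0^1\frac{dt}t\ln\frac F{m_u^2}=\Theta\ln t_0 .\tag{6}$$

The remaining integrals converge, so no infrared regulator is needed. We abbreviate

$$g_u=\frac{xu}e-1,\quad g=g_1,\quad\omega=\frac{\sigma_x}x,\quad b=x^2+(4x-3)e,$$

$$\alpha=\ln\frac{|x-x_-|}{x_-},\quad\beta=\ln\frac{x_+-x}{x_+},\quad X=\frac{x-x_-}{x_+-x}.$$

Then $\ln|\sigma_x|=\alpha+\beta$ and $1+\omega=\bar xg/x$.

For $u>x$ we have $\bar t_0=u\sigma_x/[(u-x)g_u]$. The factor $\Theta$ selects the oriented interval from $x_+$ to $u_1$, where $u_1=1$ if $x_-<x<x_+$ and $u_1=x_-$ if $x<x_-$. Nothing remains for $x>x_+$.

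The part of $K$ proportional to $1/(\bar tm_u^2)$ gives $x\bar x(1+v^2)\kappa/v$, with $\kappa=-(v/e)\int_{x_+}^{u_1}du\,\ln\bar t_0/(-\sigma_u)$. In the variable $U=(u-x_-)/(x_+-u)$,

$$\frac{du}{\sigma_u}=\frac ev\frac{dU}U,\qquad\bar t_0=\frac{(U+1)(U+p)}{(U-X)(U-p/X)}.$$

It follows that

$$\kappa=\begin{cases}{\rm Li}_2(p)+{\rm Li}_2(p^2)-{\rm Li}_2(-pX)-{\rm Li}_2(-p^2/X),&x_-<x<x_+,\\ \ln|X|\,\ln(|X|/p),&x<x_-.\end{cases}\tag{7}$$

In the rest of Eq. (5), eliminate $t_0$ using $t_0=-\bar t_0\,\sigma_u/(w\sigma_x)$. The coefficient of $\ln\bar t_0$ becomes $x\bar x-2x\bar u$. We integrate this term by parts with the primitive $-x(u-x)\bar u$, for which the boundary terms vanish. All poles at $u=x$ cancel, and the rest of ${\rm Im}\,\Psi_{\rm ex}/\pi$ is

$$\begin{aligned}h_{\rm ex}={}&\int_{x_+}^{u_1}du\Big[\frac{xb}{e\,g_u}+e\sigma_x(1-g_u^{-2})+x(1+x-2u)-\frac{x(2+x)}u+2x\bar u\ln|\sigma_x|\Big]\\&+2x(\ell-1)\int_{\max(x,x_-)}^{x_+}\bar u\,du\\&+\theta(\sigma_x)\,x\big[\bar x^2(\ell-2\ln\sigma_x)-(2+x)\ln x+x_+^2\alpha+x_-^2\beta-v\lambda\big].\end{aligned}\tag{8}$$

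At $u=1$, the imaginary part of Eq. (4), divided by $\pi$, is $\theta(\sigma_x)W$, where

$$W=\ell-\ln\big[\bar t\,\max(\bar t,t\omega)\big].$$

The second term of $\Psi_{\rm se}$ is finite and contributes $2x\bar x\,\theta(\sigma_x)\int_0^1 dt\,(4-2t)\min(t/\bar t,1/\omega)$. The self-energy therefore gives

$$h_{\rm se}=x\bar x\,\theta(\sigma_x)\Big[5\ln(1+\omega)-4\ln\omega+\frac1{1+\omega}-\ell-1\Big].\tag{9}$$

We now add Eqs. (8) and (9); their poles in $g$ cancel. Inside $(x_-,x_+)$ we may substitute $x\to\bar x$ in any term, which sends $\beta\to\alpha-\lambda$. The sum is then equivalent to

$$h=\begin{cases}b(\beta-\alpha)+x(2+x)\lambda+vx(\ell-2-\alpha-\beta),&x<x_-,\\[4pt]
\begin{aligned}&(b+5x\bar x)\ln g+(2\bar xx_-^2-9x\bar x-3e\xi)\,\alpha+(5x\bar x-3x)\ln x\\&+(\tfrac32-x\bar x)\ln x_++(5x\bar x-\tfrac v2-x_-^2)\lambda+\tfrac12[x_-+(1-\ell)x_-^2-3x\bar x],\end{aligned}&x>x_-.\end{cases}\tag{10}$$

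Including the mirror terms, the complete density is

$$R^{(1)}[f]=12\int_0^{x_+}dx\,f\Big[x\bar x\,\frac{1+v^2}v\,\kappa+h\Big]+24\int_{x_-}^{x_+}dx\,x\bar x\int_0^1dt\,\frac t{\bar t}\,[f(t\bar x)-f(\bar x)]\,W.\tag{11}$$

**Moments.** Define the polynomial $\gamma(x)$, odd in $\xi$, by

$$x\bar xf=\frac{R^{(0)}[f]}{6v}+\frac d{dx}\big[(x-x_-)(x_+-x)\gamma\big].$$

Equation (7) gives $\int_0^{x_+}\kappa\,dx=2v\Phi$. It also gives

$$X\partial_X\kappa=\begin{cases}\ln[\bar x/(x_+g)]+\alpha-\beta,&x>x_-,\\2\alpha-2\beta-\lambda,&x<x_-.\end{cases}$$

Integration by parts yields

$$\int_0^{x_+}dx\,x\bar xf\kappa=\tfrac13R^{(0)}[f]\,\Phi-v\int_0^{x_+}dx\,\gamma\,X\partial_X\kappa .$$

The $t$ integral in Eq. (11) is done monomial by monomial. With $H_j=\sum_{i\le j}1/i$ and $H_j^{(2)}=\sum_{i\le j}1/i^2$,

$$\int_0^1dt\,\frac t{\bar t}(t^j-1)W=(H_{j+1}-1)[\ln(1+\omega)-\ell]+2-H_{j+1}^2-H^{(2)}_{j+1}+\sum_{i=1}^j\frac{H_{j+1}-H_i}i\big[1-(1+\omega)^{-i}\big].$$

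Every remaining integrand is elementary, of one of two kinds:

- a polynomial times $\ln|x-x_0|$, with $x_0\in\{0,1,e,x_\pm\}$;
- a Laurent polynomial in $g$, integrated from $p$ to $1/p$.

The endpoint logarithms collect into $R^{(0)}[f](12\ln e-16\ln v)$ plus a multiple of $\lambda$. This gives Eq. (1), and inserting $f=\xi^n$ gives Eq. (2). As an intermediate value, the second term of Eq. (11) for $n=2$ and $\ell=0$ is

$$-32e^2(1-e-e^2)\lambda+\tfrac v{15}\,(4-32e+1064e^2+240e^3).$$

### C. Checks

None of the following results was used in the derivation.

1. **Vector current.** For $n=0$, Eq. (1) is the Källén–Sabry density [6] at all $v$.

2. **Massless limit.** For $m\to0$, Eq. (11) tends to $\int dx\,f\,6x\bar x\,[5-\pi^2/3+\ln^2(x/\bar x)]$, the known massless density [4]. In Eq. (1) the mass logarithms cancel, and $Q_n(0)/3\rho_n(0)=1,\ \frac53,\ \frac{59}{27},\ \frac{353}{135}$. These are the four coefficients $A'_n$ used in Ref. [3].

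3. **Threshold.** For $v\to0$ at fixed $x<\frac12$, the $x$-distribution in Eq. (11), divided by $R_0^{(0)}$, becomes

   $$4x\Big(1+\frac2{|\xi|}\Big)(\ell-1-\ln\xi^2)+\frac{16x\bar x}{\xi^2}-8x .\tag{12}$$

   This is the one-loop NRQCD distribution [9]. Adding its mirror image, the moments at $\ell=0$ are $\frac{101}{36},\ \frac{163}{450},\ \frac{3679}{35280}$ for $n=2,4,6$. They equal $\frac23[2P_n(1)+Q_n(1)]$, which tests every coefficient in Eq. (2) for these $n$.

The third check shows why the massless approximation fails. Near threshold $R_n^{(0)}\sim v^{n+1}$, whereas $R^{(1)}_n\sim v$ for every $n\geq2$. Gluon exchange populates the region $|\xi|>v$, which is empty at LO, and no constant factor on $R^{(0)}_n$ can describe this.

### D. SVZ sum rules for the moments

We use the power moments $M_{n,k}=\int_0^1dr\,r^{k-1}R_n$, which are proportional to the Taylor coefficients of $\Pi_n$ at $q^2=0$. Let $B_k=(2k-2)!!/(2k-1)!!$ and $O_k=\sum_{j\le k}1/(2j-1)$. The moments of Eq. (1) follow from

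$$\int_0^1 dr\,r^{k-1}\lambda=\frac{2B_k}k,\qquad\int_0^1 dr\,r^{k-1}v=\frac{B_{k+1}}k,$$

$$\int_0^1 dr\,r^{k-1}\Phi=\frac2k\sum_{j<k}\frac{B_j}j+\frac{B_k}k\Big(2O_k-3H_{k-1}-\frac1k\Big),$$

$$\int_0^1 dr\,r^{k-1}v(3\ln e-4\ln v)=\frac{B_{k+1}}k\,(3H_{k-1}-2O_{k+1}-4).$$

**Gluon condensate.** In the fixed-point gauge, the standard background-field propagator [13] gives

$$\Psi_G=\frac{g_s^2\langle G^2\rangle}{144}\Big[\frac{2(x\bar x)^2}{m_x^4}-\frac{4m^2x\bar x(1-3x\bar x)}{m_x^6}+\partial_x^2\frac{(x\bar x)^3}{m_x^4}\Big].$$

The first term has one field on each quark line, and the second has both fields on one line. The third comes from the flux through the triangle formed by the two quark lines and the Wilson line. Its average acts on $\Psi^{(0)}$ as $(g_s^2\langle G^2\rangle/144)\,\partial_x^2\partial_{q^2}^2$. With $\chi=\pi\langle\alpha_sG^2\rangle/(36m^4)$,

$$M^G_{n,k}=\chi\,M^{(0)}_{n,k}\,\frac{k(k+1)(k+2)\,[n(k+1)-k-3]}{2k+n+5}.$$

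For $n=0$ this is the SVZ coefficient [1].

**Cancelling the Coulomb term.** From here on we use $\bar m=\bar m_c(\bar m_c)$, set $\mu=\bar m$, and redefine $r=4\bar m^2/s$. Since $m^2=\bar m^2(1+8a_s)$, the NLO moments change by $-8kM^{(0)}_{n,k}$.

The ordinary ratio $M_{n,k}/M_{0,k}$ has large corrections. For example,

$$\frac{M_{2,3}}{M_{0,3}}=\frac1{11}\,(1+9.41\,a_s+42.0\,\chi),\tag{13}$$

while the massless approximation gives $2a_s$ in place of $9.41\,a_s$.

Equation (1) suggests a better choice. The function $A(v)$, which carries the Coulomb singularity, multiplies the same $\rho_n$ as the LO density. Both therefore cancel in

$$\rho_0R_n-\rho_nR_0=a_s\,v\rho_0^2\,Z_n(r),$$

$$Z_n=\frac{(P_n-Y_nP_0)\lambda/v+Q_n-Y_nQ_0}{\rho_0}+8r\,Y_n'(r),\qquad Y_n=\frac{\rho_n}{\rho_0}.\tag{14}$$

The last term in $Z_n$ comes from the change of mass scheme.

The $\rho_n$ are polynomials in $1/s$. Hence the following ratio involves only finite combinations of the $M_{n,k}$, and it can be calculated by the operator product expansion:

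$$\frac{\int dr\,r^{k-1}(\rho_0R_n-\rho_nR_0)}{\int dr\,r^{k-1}\rho_0R_0}=a_s\bar Z_{nk}+\chi G_{nk}+\dots$$

Let $\eta_k$ be the $J/\psi$ share of the denominator. Above a threshold $s_0$ we use quark–hadron duality, and we call $Z_n^c$ the average of $Z_n$ in that region. With $r_\psi=4\bar m^2/m_{J/\psi}^2$, the sum rule is

$$\boxed{\langle\xi^n\rangle=Y_n(r_\psi)+\frac{a_s\bar Z_{nk}+\chi G_{nk}-(1-\eta_k)\,a_sZ_n^c}{\eta_k}}\tag{15}$$

The leading term is fixed by the meson and quark masses alone. It is a relativistic counterpart of the Gremm–Kapustin relation between $\langle v^2\rangle$ and the binding energy [14].

## III. Numerical results

We take $\bar m=1.275(10)$ GeV, $m_{J/\psi}=3.097$ GeV, $\alpha_s(\bar m)=0.385$ and $\langle\alpha_sG^2\rangle=0.038\ {\rm GeV}^4$. The threshold is $s_0=m^2_{\psi(2S)}=13.6\ {\rm GeV}^2$. These inputs give $a_s=0.0408$, $\chi=1.25\times10^{-3}$, and

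$$Y_2(r_\psi)=0.0970,\qquad Y_4(r_\psi)=0.0179,\qquad Y_6(r_\psi)=0.0040 .$$

The continuum region is $r<0.48$, where the $Z_n$ are nearly constant:

| $r$ | $Z_2$ | $Z_4$ | $Z_6$ |
|---|---|---|---|
| 0 | 0.400 | 0.305 | 0.231 |
| 0.25 | 0.486 | 0.338 | 0.237 |
| 0.40 | 0.485 | 0.325 | 0.222 |

We use $Z^c_{2,4,6}=0.48,\ 0.33,\ 0.22$. The share $\eta_k$ is taken from the LO density, which suffices at this order. Table I shows that the results depend only weakly on $k$.

**Table I.** Terms of the sum rule (15).

| $k$ | $\eta_k$ | $\bar Z_{2k}$ | $G_{2k}$ | $\langle\xi^2\rangle$ | $\bar Z_{4k}$ | $G_{4k}$ | $\langle\xi^4\rangle$ | $\bar Z_{6k}$ | $G_{6k}$ | $\langle\xi^6\rangle$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 2 | 0.72 | 0.382 | −2.11 | 0.107 | 0.313 | 0.64 | 0.032 | 0.193 | 0.30 | 0.012 |
| 3 | 0.85 | 0.350 | −3.35 | 0.105 | 0.311 | 1.20 | 0.032 | 0.181 | 0.51 | 0.012 |
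| 4 | 0.92 | 0.324 | −4.67 | 0.103 | 0.311 | 1.88 | 0.033 | 0.173 | 0.73 | 0.012 |

We take $k=3$ as central and add the following estimates in quadrature. Each is listed for $n=2,4,6$, in units of $10^{-3}$.

- Varying $\alpha_s$ by $\pm30\%$ gives $(4,4,2)$.
- Re-expanding in a mass with square $\bar m^2(1\pm4a_s)$ gives $(7,6,4)$. This changes the 8 in Eq. (14) to $8\mp4$, and we take the larger shift with or without the induced $\ell$ term.
- Varying the condensate term by $\pm100\%$ gives $(5,2,1)$. This allows for its radiative correction and for higher condensates, which we have not calculated.
- The error of $\bar m$ gives $(3,1,0)$.
- Varying $k$ from 2 to 4 and $s_0$ from 12 to $15\ {\rm GeV}^2$ gives $(2,1,0)$.

**Table II.** Moments at $\mu\simeq\bar m_c$.

| | $\langle\xi^2\rangle$ | $\langle\xi^4\rangle$ | $\langle\xi^6\rangle$ |
|---|---|---|---|
| This work, full NLO | 0.105(10) | 0.032(8) | 0.012(5) |
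| Massless NLO factor [3] | 0.083(12) | 0.015(5) | 0.003(2) |
| LO sum rule [2] | 0.070(7) | 0.012(2) | 0.0031(8) |

In Eq. (15), the radiative correction to $\langle\xi^2\rangle$ is 14% of the leading term. In the ordinary ratio (13) it is 38%. That ratio gives about 0.12 after continuum subtraction, so it also lies above the earlier values.

For $n=4$ and 6, the radiative terms are 0.013 and 0.007. They are comparable to or larger than the leading terms, because this is the first order at which the tail (12) appears. Our errors on these two moments exceed those quoted earlier, since the earlier errors did not cover this contribution.

The second Gegenbauer moment is

$$a_2^\|(\bar m_c)=\tfrac{35}{12}\big(\langle\xi^2\rangle-\tfrac15\big)=-0.28(3),$$

compared with $-0.340(34)$ in Ref. [3]. The higher Gegenbauer moments involve strong cancellations, and we do not quote them.

One-loop evolution with $\alpha_s(3\ {\rm GeV})=0.254$ gives $\langle\xi^2\rangle=0.128(8)$ at 3 GeV. The results of Refs. [3] and [2] evolve to $0.111(9)$ and $0.101(5)$. The two-flavor lattice fit for the $\eta_c$ [12] corresponds to $0.134(6)$ at that scale. The two mesons need agree only up to spin-dependent corrections, so this is a consistency check rather than a direct test.

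## IV. Summary

We have derived the $O(\alpha_s)$ spectral density for the $J/\psi$ longitudinal leading-twist LCDA with exact quark-mass dependence. Equation (11) holds for every moment, and Eqs. (1) and (2) give $n=0,2,4,6$ in closed form. The massless, nonrelativistic and vector-current results are all recovered from it. The same formulas apply to the $\Upsilon$.

The Coulomb-free sum rule (15) gives $\langle\xi^2\rangle=0.105(10)$, $\langle\xi^4\rangle=0.032(8)$ and $\langle\xi^6\rangle=0.012(5)$ at $\mu=\bar m_c$. The LCDA is therefore broader than earlier sum rules indicated.

The spectral density is exact at this order. The numerical values also rely on duality and on our estimates of higher orders. We have not recalculated the $B_c\to J/\psi$ form factors.

## References

[1] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B **147**, 385 and 448 (1979).

[2] V. V. Braguta, arXiv:hep-ph/0701234.

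[3] H.-B. Fu, L. Zeng, W. Cheng, T. Zhong and X.-G. Wu, arXiv:1801.06832.

[4] P. Ball and V. M. Braun, Phys. Rev. D **54**, 2182 (1996), and references therein.

[5] S. V. Mikhailov and N. Volchanskiy, arXiv:2010.03557; arXiv:2611.09101.

[6] G. Källén and A. Sabry, Dan. Mat. Fys. Medd. **29**, No. 17 (1955).

[7] G. Beuf, T. Lappi and R. Paatelainen, arXiv:2103.14549.

[8] G. Bell and T. Feldmann, arXiv:0802.2221.

[9] X.-P. Wang and D. Yang, arXiv:1401.0122.

[10] W. Wang, J. Xu, D. Yang and S. Zhao, arXiv:1706.06241.

[11] M. Ding, F. Gao, L. Chang, Y.-X. Liu and C. D. Roberts, arXiv:1511.04943; S. Xu *et al.*, arXiv:2601.06825.

[12] B. Blossier, M. Mangin-Brinet, J. M. Morgado Chávez and T. San José, arXiv:2406.04668; arXiv:2409.12084.

[13] L. J. Reinders, H. Rubinstein and S. Yazaki, Phys. Rept. **127**, 1 (1985).

[14] M. Gremm and A. Kapustin, Phys. Lett. B **407**, 323 (1997).
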